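# Jensen's trace inequality in several variables by a partition of unity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Hansen–Pedersen inequality for convex functions of commuting tuples in a C\*-algebra, both for positive functionals and for unbounded weights. Earlier proofs construct a conditional expectation into an $L^\infty$ space. We use a finite partition of unity instead. It gives an operator inequality in which the functional does not appear, and both cases of the theorem follow from that inequality.

## 1. The theorem

Let $A$ be a C\*-algebra, $M(A)$ its multiplier algebra, and $K$ its minimal dense ideal. An *abelian tuple* is a tuple of commuting self-adjoint elements. As in [8, §5], $\int_T z_t\,d\mu(t)$ denotes the element of $M(A)$ at which each $\omega\in A^*$ takes the value $\int_T\omega(z_t)\,d\mu(t)$. This integral is linear and preserves order.

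**Theorem** (Hansen–Pedersen [8, Theorem 7]). *Let $f$ be a continuous convex function on a product of intervals $I=I_1\times\dots\times I_n$. Let $x_t=(x_{1t},\dots,x_{nt})$, $t\in T$, be a bounded, weak\* measurable field of abelian tuples in $A$ with $\operatorname{sp}(x_{it})\subset I_i$. Let $(a_t)$ be a weak\* measurable field in $M(A)$ with $\int_T a_t^*a_t\,d\mu(t)=1$. Put*

$$
y_i=\int_T a_t^*x_{it}a_t\,d\mu(t),\qquad b=\int_T a_t^*f(x_t)a_t\,d\mu(t),
$$

*and suppose that $y=(y_1,\dots,y_n)$ is an abelian tuple in $A$. Then*

$$
\varphi(f(y))\le\varphi(b)
$$

*in each of the following cases.*

**(a)** *$\varphi$ is a positive functional on $A$, and $\varphi(y_iz)=\varphi(zy_i)$ for all $z\in A$ and all $i$.*

**(b)** *$f\ge0$, $\varphi\colon A_+\to[0,\infty]$ is a lower semicontinuous weight that is finite on $K_+$, and $\varphi(y_iz)=\varphi(zy_i)$ for all $z\in K$ and all $i$. Here the two sides may be infinite.*

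The intervals need not be open, closed or bounded. As in [8], the statement presupposes that the integral $b$ exists, but see Remark 2. The inclusion $\operatorname{sp}(y_i)\subset I_i$, needed to define $f(y)$, is automatic (Appendix, A1).

**Conventions.** If $A$ is not unital, $f(y)$ and $b$ may lie outside $A$, so we give $\varphi$ its canonical extension to $M(A)$ [9, §1.2]. For a bounded functional this is the unique strictly continuous extension. For a lower semicontinuous weight it is

$$
\varphi(z)=\sup_{\omega\in F}\omega(z)\quad(z\in M(A)_+),\qquad F=\{\omega\in A^*_+:\ \omega\le\varphi\text{ on }A_+\}. \tag{1}
$$

Formula (1) returns the given weight on $A_+$ by a theorem of Combes [4], whose short proof is recalled in A2.

The ideal $K$ is spanned by $K_+$, so the weight in (b) extends linearly to $K$. Also, $K$ contains $(z-\delta)_+$ for all $z\in A_+$ and $\delta>0$. For both facts see [11, 5.6.1]. By minimality $K=\operatorname{span}K^2$, so $K$ is an ideal of $M(A)$ as well.

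## 2. Earlier proofs, and what is new

One-variable versions of the theorem are due to Brown and Kosaki [3], Petz [12], and Hansen and Pedersen [7]. Lieb and Pedersen [10] gave a short proof, by conditional expectations, of the convexity of trace functions of several variables.

The proof of (a) in [8], and of Hansen's refinement [6], has four stages.

1. The Riesz theorem represents $\varphi$ by a measure on the joint spectrum of $y$.
2. The Radon–Nikodym theorem gives a conditional expectation from $M(A)$ into $L^\infty$ of that measure.
3. A separability argument produces a probability measure on $I$ for almost every point of the spectrum.
4. The scalar Jensen inequality is applied to each of these measures, and the results are integrated.

Case (b) is obtained in [8] by inspection of this argument.

The simplest earlier proof that I know is due to Antezana, Massey and Stojanoff [1, §§3.2, 4.2]. It treats the bounded case, for unital algebras and open domains, and allows arbitrary unital positive maps. It replaces stages 3 and 4 by an argument with affine minorants and Dini's theorem, but keeps stages 1 and 2. The recent one-variable theorem of Fang, He and Huang [5] for unbounded operators also passes through a conditional expectation onto an $L^\infty$ space.

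**What is new** here is a proof, of both (a) and (b), that needs none of the four stages. It constructs no measure and no conditional expectation, and it does not use the scalar Jensen inequality. We show directly that for each $\varepsilon>0$ there are positive elements $e_1,\dots,e_m$ of $C^*(1,y)$ with

$$
\sum_k e_k^2=1,\qquad f(y)\le\varepsilon1+\sum_k e_k\,b\,e_k ,
$$

and then we apply $\varphi$.

Step 1 below is the observation used in [1]. Patching affine minorants along a partition is a classical device in commutative convex analysis. The $e_k$ play the part of the eigenprojections in the matrix proof [8, Theorem 2], which uses ideas of Lieb. For matrices and one variable, Bourin [2] obtained operator inequalities in a similar spirit, with unitary conjugations.

## 3. The proof

Call an affine function $\ell\colon\mathbb R^n\to\mathbb R$ a *minorant* if $\ell\le f$ on $I$.

### Step 1. Affine functions

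Since $\int_T a_t^*a_t\,d\mu(t)=1$, affine functions pass through the integral. So every minorant satisfies

$$
\ell(y)=\int_T a_t^*\ell(x_t)a_t\,d\mu(t)\le b. \tag{2}
$$

### Step 2. Patching

Fix $\varepsilon>0$ and let $S=\operatorname{sp}(y_1)\times\dots\times\operatorname{sp}(y_n)$, a compact subset of $I$.

For each $s\in S$ there is a minorant with $\ell(s)>f(s)-\varepsilon$. Indeed, by continuity the point $(s,f(s)-\varepsilon)$ lies outside the closure of the convex epigraph of $f$, so a hyperplane strictly separates the two. This hyperplane is not vertical, because the epigraph contains $(s,f(s))$. It is therefore the graph of the required $\ell$.

By compactness, finitely many minorants $\ell_1,\dots,\ell_m$ suffice for all $s\in S$. Define continuous functions on $S$ by

$$
h_k=\frac{(\ell_k-f+\varepsilon)_+}{\sum_j(\ell_j-f+\varepsilon)_+}.
$$

Then $h_k\ge0$, $\sum_kh_k=1$, and $h_k\cdot(f-\varepsilon)\le h_k\ell_k$. Put

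$$
e_k=h_k(y)^{1/2},\qquad P(z)=\sum_k e_kze_k\quad(z\in M(A)).
$$

Then $\sum_ke_k^2=1$, and the functional calculus together with (2) gives

$$
f(y)-\varepsilon1\ \le\ \sum_k h_k(y)\ell_k(y)\ =\ \sum_k e_k\,\ell_k(y)\,e_k\ \le\ P(b). \tag{3}
$$

### Step 3. Case (a)

The elements $c\in M(A)$ with $\varphi(cz)=\varphi(zc)$ for all $z\in M(A)$ form a closed unital algebra. It contains each $y_i$, by hypothesis and strict continuity, and hence each $e_k$. So (3) gives

$$
\varphi(f(y))-\varepsilon\varphi(1)\le\sum_k\varphi(e_kbe_k)=\sum_k\varphi(e_k^2b)=\varphi(b).
$$

Let $\varepsilon\to0$. This proves (a). $\square$

### Step 4. Case (b)

The set

$$
Z=\{c\in M(A):\ \varphi(cz)=\varphi(zc)\text{ for all }z\in K\}
$$

is again a unital algebra, since $\varphi(cdz)=\varphi(dzc)=\varphi(zcd)$ for $c,d\in Z$.

It is also closed, a fact that the argument of [8] uses implicitly. To see this, fix $z\in K_+$. The seminorm $q(c)=\varphi(czc^*)^{1/2}$ on the Banach space $M(A)$ is finite and lower semicontinuous, hence bounded by the uniform boundedness principle. By Cauchy–Schwarz, $|\varphi(cz)|\le q(c)q(1)$ and $|\varphi(zc)|\le q(1)q(c^*)$. So both $\varphi(cz)$ and $\varphi(zc)$ are continuous in $c$.

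Thus $e_k\in Z$, and $\varphi\circ P=\varphi$ on $K$, by the computation in Step 3.

Now fix $\omega\in F$. For $z\in A_+$ and $\delta>0$, the element $z_\delta=(z-\delta)_+$ lies in $K_+$, so

$$
\omega(P(z_\delta))\le\varphi(P(z_\delta))=\varphi(z_\delta)\le\varphi(z).
$$

Letting $\delta\to0$ shows that the strictly continuous positive functional $\omega\circ P$ belongs to $F$. Since $b\ge0$, (3) and (1) give

$$
\omega(f(y))-\varepsilon\omega(1)\le\omega(P(b))\le\varphi(b).
$$

Let $\varepsilon\to0$, and then take the supremum over $\omega\in F$. Since $f(y)\ge0$, formula (1) yields $\varphi(f(y))\le\varphi(b)$. This proves (b). $\square$

## 4. Remarks

**1.** The fields enter the argument only through (2), and separability is never used. In particular, (2) holds for $y_i=\Psi(x_i)$ and $b=\Psi(f(x))$, where $\Psi$ is any unital positive map between unital C\*-algebras and both tuples are abelian. This is the setting of [1]. The cube $I$ may also be replaced by any convex set containing the joint spectra, if $S$ is taken to be the joint spectrum of $y$.

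**2.** If $f$ is unbounded near an open face of $I$, the measurable field $a_t^*f(x_t)a_t$ may fail to be integrable. For positive $\omega\in A^*$ one can still define

$$
\omega(b)=\int_T\omega\big(a_t^*f(x_t)a_t\big)\,d\mu(t)\in(-\infty,\infty],
$$

because $f$ has a minorant. In case (b), define $\varphi(b)$ by (1). The theorem remains true with the same proof: read (2) and (3) as inequalities tested against positive functionals, with $\omega(P(b))$ meaning $(\omega\circ P)(b)$.

## Appendix. Two standard facts behind the statement

These facts were used in §1 to give meaning to the two sides of the inequality. Neither involves $f$. We include proofs for completeness.

**A1. The spectrum of $y_i$ lies in $I_i$.** Suppose that $\lambda\in\operatorname{sp}(y_i)\setminus I_i$, say with $\lambda$ to the left of $I_i$. If $A$ is not unital, then $0\in\operatorname{sp}(x_{it})\subset I_i$, so $\lambda\neq0$. Hence, whether or not $A$ is unital, some state $\omega$ of $A$ has $\omega(y_i)=\lambda$. This means that

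$$
\int_T\omega\big(a_t^*(x_{it}-\lambda)a_t\big)\,d\mu(t)=0.
$$

Each $x_{it}-\lambda$ is positive and invertible, so $\omega(a_t^*a_t)=0$ almost everywhere. This contradicts $\int_T\omega(a_t^*a_t)\,d\mu(t)=1$.

**A2. Formula (1) holds on $A_+$** (Combes [4]). Let $z\in A_+$ and $0<r<\varphi(z)$. We must find $\omega\in F$ with $\omega(z)>r$. The set $V=\{v\in A_+:\varphi(v)\le r\}$ is closed and convex, contains $0$, and does not contain $z$.

Suppose that $z$ lies in the closure of $V-A_+$. Then for each $\delta>0$ there is $v\in V$ with $z\le v+\delta$. For $c=v^{1/2}(v+\delta)^{-1/2}$ we have $czc\le v$, so $czc\in V$. Also

$$
\|(1-c)z^{1/2}\|^2\le\|(v+\delta)^{1/2}-v^{1/2}\|^2\le\delta .
$$

Hence $czc\to z$ as $\delta\to0$, and $z\in V$, a contradiction.

By Hahn–Banach and rescaling, there is therefore a self-adjoint $\omega\in A^*$ with $\omega(z)>r$ and $\omega\le r$ on $V-A_+$. It is positive, since it is bounded above on the cone $-A_+$. If $v\in A_+$ and $\varphi(v)<\rho<\infty$, then $rv/\rho\in V$, so $\omega(v)\le\rho$. Thus $\omega\in F$.

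## References

1. J. Antezana, P. Massey and D. Stojanoff, *Jensen's inequality for spectral order and submajorization*, J. Math. Anal. Appl. 331 (2007), 297–307. Section numbers refer to the preprint *Jensen's inequality and majorization*, arXiv:math/0411442.
2. J.-C. Bourin, *Hermitian operators and convex functions*, J. Inequal. Pure Appl. Math. 6 (2005), no. 5, Art. 139.
3. L. G. Brown and H. Kosaki, *Jensen's inequality in semi-finite von Neumann algebras*, J. Operator Theory 23 (1990), 3–19.
4. F. Combes, *Poids sur une C\*-algèbre*, J. Math. Pures Appl. 47 (1968), 57–100.
5. K. Fang, X. He and J. Huang, *Jensen's trace inequality with equality condition and noncommutative Lamperti's theorem*, arXiv:2608.30172 (2026).
6. F. Hansen, *Jensen's inequality for conditional expectations*, J. Inequal. Pure Appl. Math. 6 (2005), no. 5, Art. 133.
7. F. Hansen and G. K. Pedersen, *Jensen's operator inequality*, Bull. London Math. Soc. 35 (2003), 553–564.
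8. F. Hansen and G. K. Pedersen, *Jensen's trace inequality in several variables*, Internat. J. Math. 14 (2003), 667–681; arXiv:math/0303060.
9. J. Kustermans and S. Vaes, *Weight theory for C\*-algebraic quantum groups*, arXiv:math/9901063.
10. E. H. Lieb and G. K. Pedersen, *Convex multivariable trace functions*, Rev. Math. Phys. 14 (2002), 631–648.
11. G. K. Pedersen, *C\*-Algebras and their Automorphism Groups*, Academic Press, 1979.
12. D. Petz, *Jensen's inequality for positive contractions on operator algebras*, Proc. Amer. Math. Soc. 99 (1987), 273–277.
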